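\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}

\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}

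\title[Tropical morphisms to trees and the determinantal multiplicity]{Tropical morphisms to trees, admissible covers, and the determinantal multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51; 14T20}

\begin{document}

\begin{abstract}
A general curve of even genus $g$ carries a Catalan number of pencils of degree $g/2+1$. Building on his work with Draisma, Vargas has shown that the same number counts tropical morphisms from a general metric graph to trees, each weighted by a determinantal multiplicity. He leaves open whether these weights are the algebraic ones. We prove that they are: in residue characteristic zero, the multiplicity of a full-dimensional tropical morphism is the number of pencils lifting it, on every curve with the given skeleton. The lifts form a torsor under a finite abelian group read off from a system of paths in a tree, and every finite abelian group occurs. As a consequence we determine the fields of definition of these pencils from the skeleton alone.
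\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a non-trivial valuation $\nu\colon K^\ast\to\R$, whose residue field $k$ has characteristic zero. Fix an even integer $g\geq 2$ and put $d=g/2+1$. Let $X$ be a smooth projective curve of genus $g$ over $K$ whose skeleton, i.e. the metrized dual graph of its stable reduction, is a trivalent metric graph $\Gamma$ of genus $g$. By a \emph{pencil} on $X$ we mean a finite map $X\to\PP^1$ up to automorphisms of $\PP^1$. A pencil tropicalizes to a harmonic map from a modification of $\Gamma$ to a metric tree.

Draisma and Vargas \cite{DV} study the \emph{full-dimensional} tropical morphisms $\varphi$ of degree $d$. For these, the edge lengths of $\Gamma$ are obtained from those of the tree by an invertible matrix $A_\varphi$. Vargas \cite{Vargas} counts them with the weight
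\begin{equation*}
\Mult(\varphi)=\frac{\prod_h d_h}{2^{l}}\,\big\vert\det A_\varphi\big\vert \ ,
\end{equation*}
where $l$ is the number of leaves of the tree and $d_h$ is the least common denominator of the row of $A_\varphi$ indexed by the edge $h$ of $\Gamma$. He proves by a combinatorial deformation argument that for general $\Gamma$ these weights add up to a Catalan number, which is also the number of pencils of degree $d$ on a general curve. The introduction of \cite{Vargas} records the question whether the individual weights coincide with the algebraic multiplicities. We answer this question affirmatively.

\begin{theorem}[Correspondence theorem for pencils]\label{thm_main}
Let $\varphi$ be a full-dimensional tropical morphism on $\Gamma$. Then exactly $\Mult(\varphi)$ pencils on $X$ tropicalize to $\varphi$.
\end{theorem}

We call these pencils the \emph{lifts} of $\varphi$. No generality is assumed of $X$. Theorem \ref{thm_main} is proved in Sections \ref{section_covers} and \ref{section_proof}, by showing that $\varphi$ determines a single admissible cover and that its smoothings with source $X$ are governed by a monomial system of equations. This system has a simple combinatorial description. In Section \ref{section_core} we attach to $\varphi$ a smaller metric tree $T^\circ$, its \emph{core}, and a finite abelian group $J_\varphi$ generated by the edges of $T^\circ$, with relations given by paths.

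\begin{theorem}\label{thm_torsor}
The group $J_\varphi$ has order $\Mult(\varphi)$, and the lifts of $\varphi$ naturally form a torsor under $\Hom(J_\varphi,k^\ast)$. As $g$ and $\varphi$ vary, every finite abelian group occurs as $J_\varphi$.
\end{theorem}

\begin{remark}
The question in \cite{Vargas} also asks whether the space of tropical morphisms constructed there is, as a whole, a tropicalization of the algebraic space of linear series. We treat only its maximal cones, which carry the multiplicities. We make no claim in positive residue characteristic.
\end{remark}

Call $\Gamma$ \emph{general} if its edge lengths avoid the finitely many proper linear subspaces specified in Section \ref{section_covers}.

\begin{corollary}\label{cor_catalan}
If $\Gamma$ is general, then every curve over $K$ with skeleton $\Gamma$ has gonality $d$ and carries exactly
\begin{equation*}
\sum_\varphi\Mult(\varphi)=\frac{1}{g/2+1}\binom{g}{g/2}
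\end{equation*}
distinct pencils of degree $d$. The sum runs over the full-dimensional tropical morphisms on $\Gamma$.
\end{corollary}

\begin{corollary}[Fields of definition]\label{cor_fields}
Suppose that $\Gamma$ is general.
\begin{enumerate}[(i)]
\item Let $X$ be defined over $k((\varpi))$, with stable reduction over $k[[\varpi]]$, where $\nu(\varpi)=1$. A lift of $\varphi$ is defined over $k((\varpi^{1/n}))$ if and only if all edge lengths of the core of $\varphi$ lie in $\frac1n\Z$. In particular, whether $X$ has gonality $d$ over $k((\varpi))$ depends only on $\Gamma$.
\item As $g$ and $X$ vary, each field $k((\varpi^{1/n}))$ is the field of definition of such a lift.
\item Let $X$ be defined over $\R((\varpi))$, with a stable model over $\R[[\varpi]]$ in whose special fiber all components, nodes, and branches are real. The number of lifts of $\varphi$ defined over the real Puiseux series is $0$ or $\vert J_\varphi/2J_\varphi\vert$. It is $1$ if $\Mult(\varphi)$ is odd.
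\end{enumerate}
\end{corollary}

\subsection{Context and further discussion}
Amini, Baker, Brugall\'e, and Rabinoff \cite{ABBR} proved that tame harmonic morphisms of metrized complexes lift to maps of curves. Cavalieri, Markwig, and Ranganathan \cite{CMR} tropicalized the space of admissible covers and obtained a correspondence theorem for Hurwitz numbers. Both describe covers of a given target, whereas in Theorem \ref{thm_main} it is the source that is given.

The closest precedent for our method is the work of Cavalieri and Dawson \cite{CavalieriDawson} on Tevelev degrees. There the local degree of a map from the space of admissible covers is expressed through automorphism factors, local Hurwitz numbers, and a determinant. Our argument follows the same principle, and evaluates these factors for all full-dimensional morphisms at once.

On the combinatorial side, Cools and Draisma \cite{CoolsDraisma} computed the dimension of the locus of metric graphs of given tree gonality, and Robayo Bargans \cite{Robayo} showed that these loci support tropical cycles. The local structure of full-dimensional morphisms is due to Draisma and Vargas \cite{DV}; we include short proofs of the parts we need. For a generic chain of loops, the lifting problem for divisor classes was solved by Cartwright, Jensen, and Payne \cite{CJP}.

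\begin{example}[Genus two]
Let $\Gamma$ consist of two loops joined by a bridge. Its hyperelliptic map folds each loop onto an end edge of a path with three edges, and stretches the bridge by a factor of two onto the middle edge. Here $A_\varphi=\operatorname{diag}(2,\frac12,2)$, $\prod_h d_h=2$, and $l=2$. So $\Mult(\varphi)=1$, and the lift is the canonical pencil.
\end{example}

\begin{example}[The loop of loops]
Let $\Gamma$ be the genus four graph of \cite{LPP}, in which three pairs of parallel edges are joined in a ring by edges of lengths $\ell_1,\ell_2,\ell_3$. Assume that the $\ell_i$ satisfy the strict triangle inequalities. Take a star with three edges, of lengths $\frac12(\ell_1+\ell_2+\ell_3)-\ell_i$, and attach two leaves at each of its ends. Map each connecting edge onto a path between two ends of the star, and fold the six parallel edges onto the six leaf edges. This defines a full-dimensional morphism of degree three with $J_\varphi=\Z/2\Z$, whose core is the star.

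Both trigonal pencils of $X$ therefore have the same tropicalization. In the situation of Corollary \ref{cor_fields}(i), they are defined over $k((\varpi))$ exactly when $\ell_1+\ell_2+\ell_3$ is even.
\end{example}

Baker \cite{Baker} has conjectured that every finite graph of genus $g$ has a divisor of positive rank and degree at most $\lfloor (g+3)/2\rfloor$. By his specialization lemma, a pencil over $k((\varpi))$ gives a divisor of positive rank and the same degree on the dual graph of a regular semistable model. For general skeleta of even genus, Corollary \ref{cor_fields}(i) says exactly when a pencil of the conjectured degree is available, and part (ii) shows that the obstruction for an individual pencil can have any order. We do not settle that conjecture.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tropical morphisms and their cores}\label{section_core}

All graphs are finite and connected, and may have loops and multiple edges. We write $\val(v)$ for the valence of a vertex $v$.

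\begin{definition}
Let $T$ be a tree with at least one edge. A \emph{discrete tropical morphism} $\varphi\colon G\to T$ is a map of graphs, sending edges to edges, together with a positive integer $m(e)$ for each edge $e$ of $G$, called its \emph{index}. At each vertex $u$ of $G$ we require the following.
\begin{itemize}
\item The sum of the indices of the edges at $u$ that lie above a given edge at $\varphi(u)$ does not depend on that edge. We denote it by $m(u)$.
\item The number
\begin{equation}\label{eq_r}
r(u)=2m(u)-2-\sum_{e\ni u}\big(m(e)-1\big)=\val(u)-2-m(u)\big(\val(\varphi(u))-2\big)
\end{equation}
is non-negative.
\end{itemize}
The \emph{degree} of $\varphi$ is the sum of the indices above any edge of $T$.
\end{definition}

Put $\ch(v)=\sum_{\varphi(u)=v}r(u)$. We always assume that $G$ has genus $g\geq2$. Summing \eqref{eq_r} gives
\begin{equation}\label{eq_RH}
\sum_{v}\ch(v)=2g+2\deg\varphi-2 \ .
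\end{equation}

Repeatedly delete the vertices of valence one from $G$, along with their edges. The vertices and edges that remain are \emph{essential}, and the others are \emph{dangling}. Suppressing the two-valent vertices of the essential subgraph gives a graph $H$, each of whose edges $h$ is a path in $G$. If the edges $t$ of $T$ have lengths $z_t$, we give $e$ the length $z_{\varphi(e)}/m(e)$. The edge lengths of $H$ are then the entries of $A_\varphi z$, where
\begin{equation*}
(A_\varphi)_{h,t}=\sum_{e\subset h,\ \varphi(e)=t}\frac{1}{m(e)} \ .
\end{equation*}

We call $\varphi$ \emph{full-dimensional} if it has degree $d=g/2+1$, the tree $T$ has $3g-3$ edges, and $A_\varphi$ has rank $3g-3$. Then $H$ is trivalent and $A_\varphi$ is invertible. A \emph{tropical morphism on $\Gamma$} consists of a discrete tropical morphism, positive lengths $z$, and an isometry of $(H,A_\varphi z)$ with $\Gamma$. We identify two of them if they differ by isomorphisms of source and target that induce the identity on $\Gamma$. In the full-dimensional case the isomorphism of targets is unique: no column of $A_\varphi$ vanishes, so $\Gamma$ maps onto $T$.

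For the rest of this section $\varphi$ is full-dimensional.

\begin{proposition}[cf. \cite{DV}]\label{prop_local}
We have $\ch(v)+\val(v)=3$ for every vertex $v$ of $T$. All dangling edges and vertices have $m=1$. Each essential vertex $u$, with $m=m(u)$, is of one of the following five types.
\begin{enumerate}[(i)]
\item A \emph{pass} has $r(u)=0$ and two essential edges, both of index $m$, above different edges of $T$.
\item A \emph{fold} lies above a leaf and has $r(u)=m=2$ and two edges, both of index $1$. It is the only essential vertex above that leaf.
\item A \emph{kink} lies above a two-valent vertex and has $r(u)=1$. On one side it has an essential edge of index $m$. On the other it has an essential edge of index $m-1$ and a dangling edge.
\item A \emph{merge} lies above a two-valent vertex and has $r(u)=1$. On one side it has an essential edge of index $m$. On the other it has two essential edges whose indices add up to $m$.
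\item A \emph{tripod} lies above a trivalent vertex and has $r(u)=0$. It has three essential edges, above three different edges of $T$, whose indices add up to $2m+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Above a leaf there is an essential vertex $u$, since no column of $A_\varphi$ vanishes. It satisfies $r(u)=\val(u)-2+m(u)\geq2$. Above a two-valent vertex $v$ we have $r(u)=\val(u)-2$. If all essential vertices above $v$ had $r=0$, the two edges at $v$ would give equal columns. So in both cases the essential vertices alone contribute at least $3-\val(v)$ to $\ch(v)$, and this is trivially true when $\val(v)\geq3$. On the other hand, \eqref{eq_RH} gives
\begin{equation*}
\sum_v\big(\ch(v)+\val(v)-3\big)=3g+2\vert E(T)\vert-3\big(\vert E(T)\vert+1\big)=0 \ .
\end{equation*}
Hence $\ch(v)+\val(v)=3$ for all $v$, and $r$ vanishes at all dangling vertices.

Let $u$ be dangling, and let $e$ be the edge at $u$ that leads towards the essential subgraph. By induction from the tips of the dangling trees, the other edges at $u$ have index $1$. Then $r(u)=0$ reads $2m(u)-1=m(e)\leq m(u)$, so $m(u)=m(e)=1$.

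Now let $u$ be essential. Above a leaf we have $r(u)=2$, which forces $\val(u)=m=2$ and gives (ii). Above a two-valent vertex, $r(u)=0$ gives (i). If instead $r(u)=1$, then $u$ has one edge on one side and two on the other. The single edge has index $m\geq2$, so it is essential, and we obtain (iii) or (iv).

Above a trivalent vertex we have $r(u)=0$. If $u$ has two essential edges, their indices add up to $2m$ by \eqref{eq_r}, which gives (i). If it has three, their indices add up to $2m+1$. No two of them lie above the same edge, for then the sum would be at most $2m$. This gives (v).
\end{proof}

The vertices of $H$ are the merges and the tripods. Write $[t]$ and $[h]$ for the basis vectors indexed by edges of $T$ and $H$. Suppose that a fold on $h$ lies above the leaf of $t$, or that a kink on $h$ has essential edges of indices $m-1$ and $m$ above $t$ and $t'$. Then we have, respectively,
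\begin{equation}\label{eq_columns}
A_\varphi[t]=2[h] \qquad\text{or}\qquad A_\varphi\big([t]-[t']\big)=\frac{1}{m(m-1)}[h] \ .
\end{equation}
The second formula holds because the other essential vertices above the same vertex of $T$ are passes. Since $A_\varphi$ is injective, each edge $h$ contains at most one vertex that is a fold or a kink. In particular, the vertex below a kink is not adjacent to a leaf, as the kink would then share its edge $h$ with the fold above that leaf.

We call $h$ \emph{rigid} if it contains neither a fold nor a kink. A rigid edge has a constant index $m_h$. An edge without a fold never backtracks, so it maps injectively to $T$. It follows that $d_h$ equals $m_h$ if $h$ is rigid, $m(m-1)$ if $h$ contains a kink, and $1$ if $h$ contains a fold. Therefore
\begin{equation}\label{eq_indices}
\prod_{e\in E(G)}m(e)=\prod_{h\in E(H)}d_h\cdot\prod_{u\text{ a pass}}m(u) \ .
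\end{equation}

\begin{definition}
The \emph{core} $T^\circ$ of $\varphi$ is obtained from $T$ by deleting the leaves with their edges and suppressing the vertices below kinks. The image of a rigid edge $h$ is a union of edges $\tau$ of $T^\circ$. The \emph{path matrix} $M_\varphi$ has rows indexed by the rigid edges and columns indexed by $E(T^\circ)$. Its $(h,\tau)$ entry is $1$ if $\tau\subset\varphi(h)$ and $0$ otherwise. We denote by $J_\varphi$ the quotient of $\Z^{E(T^\circ)}$ by the rows of $M_\varphi$.
\end{definition}

\begin{proposition}\label{prop_pathmatrix}
The matrix $M_\varphi$ is square, and $\Mult(\varphi)=\vert\det M_\varphi\vert=\vert J_\varphi\vert$.
\end{proposition}

\begin{proof}
Each fold or kink accounts for one non-rigid edge of $H$, and for one edge lost in passing from $T$ to $T^\circ$. So $M_\varphi$ is square. The vectors $[t]$ and $[t]-[t']$ in \eqref{eq_columns}, together with one edge of $T$ from each edge of $T^\circ$, form a basis of $\Z^{E(T)}$. In this basis $A_\varphi$ is block triangular, and
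\begin{equation*}
\vert\det A_\varphi\vert=2^l\cdot\prod_{\text{kinks}}\frac1{m(m-1)}\cdot\prod_{h\text{ rigid}}\frac1{m_h}\cdot\vert\det M_\varphi\vert=\frac{2^l}{\prod_hd_h}\,\vert\det M_\varphi\vert \ . \qedhere
\end{equation*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Path systems and finite abelian groups}\label{section_groups}

\begin{proposition}\label{prop_groups}
Every finite abelian group $J$ is isomorphic to $J_\varphi$ for a full-dimensional $\varphi$, of some even genus, all of whose edges have index $1$.
\end{proposition}

\begin{proof}
We first find a tree $S$ with valences at most three, and paths $P_1,\ldots,P_n$ in $S$ with $n=\vert E(S)\vert$, such that $\Z^{E(S)}/\langle P_1,\ldots,P_n\rangle\simeq J$. For $J=\Z/N\Z$ take a path with edges $x_1,\ldots,x_N$, and attach an edge $y_i$ at the common vertex of $x_i$ and $x_{i+1}$. The $2N-1$ paths
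\begin{equation*}
x_i+y_i \ ,\quad x_{i+1}+y_i\quad(1\leq i<N) \ ,\qquad x_1+\cdots+x_N
\end{equation*}
have the required quotient. For a direct sum of cyclic groups, join such trees in a chain by identifying leaves.

Attach rays to $S$ so that every vertex becomes trivalent. There are at least three rays. We build a trivalent graph $H$ over the resulting tree from tripods, each of which lies above a vertex and has one half-edge in each direction. For every $P_i$ take an edge mapping onto $P_i$, with a new tripod at each end. For every ordered pair of distinct rays take one more tripod, above a vertex of the line connecting them.

Prolong every unused half-edge without backtracking until it enters a ray, and call the result a \emph{strand}. Do this so that the tripod belonging to a pair of rays sends a strand into each of the two. Every ray then receives at least four strands.

Consider a ray at $v_0$ that receives strands $a_1,\ldots,a_j$. Replace it by a path with vertices $v_0,v_1,\ldots,v_{j-1}$, and attach a leaf to each of $v_1,\ldots,v_{j-2}$. Place a tripod $u_i$ above $v_i$ for $1\leq i\leq j-2$, and connect the loose ends as follows.
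\begin{itemize}
\item Join $a_1$ to $u_1$, and join $u_{i-1}$ to $u_i$ for $2\leq i\leq j-2$.
\item For $1\leq i\leq j-2$, lead both $a_{i+1}$ and a half-edge of $u_i$ to the leaf attached to $v_i$, and join them there in a fold.
\item Join $a_j$ and the remaining half-edge of $u_{j-2}$ in a fold above $v_{j-1}$.
\end{itemize}
After doing this for all rays we have a tree $T$, with $l$ leaves and all other vertices trivalent, and a trivalent graph $H$ over it. The tripods belonging to pairs of rays make $H$ connected.

Subdivide $H$ above the vertices of $T$. At each two-valent vertex above a trivalent vertex, attach a copy of the branch of $T$ in the missing direction. This yields a discrete tropical morphism $\varphi\colon G\to T$ with all edge indices $1$. It has $r=2$ at the $l$ folds and $r=0$ elsewhere.

The folds lie on $l$ distinct edges $h$ of $H$, and the columns of $A_\varphi$ belonging to leaf edges are the corresponding vectors $2[h]$. The other edges of $H$ are the $P_i$ and the edges made in the first of the three steps above. Each edge $v_{i-1}v_i$ with $i\leq j-2$ lies below exactly one of these, namely the one arriving at $u_i$. So their incidence matrix with the non-leaf edges of $T$ has the form
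\begin{equation*}
M=\begin{pmatrix}M_0&0\\ \ast&I\end{pmatrix} \ ,
\end{equation*}
where $M_0$ is the incidence matrix of the $P_i$. Hence $A_\varphi$ is square and invertible.

If $g$ is the genus of $H$, we conclude that $3g-3=\vert E(T)\vert=2l-3$. Then \eqref{eq_RH} gives $\deg\varphi=l-g+1=g/2+1$. Thus $\varphi$ is full-dimensional, $M_\varphi=M$, and $J_\varphi\simeq J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Admissible covers and their deformations}\label{section_covers}

Let $R$ be the valuation ring of $K$, let $\frakm$ be its maximal ideal, and fix a coefficient field $k\subset R$. The \emph{leading term} of an element of $K^\ast$ is its class in $K^\ast/(1+\frakm)$. Write $\mathcal X$ for the stable model of $X$ and $X_0$ for its special fiber. The normalization of $X_0$ is a disjoint union of three-pointed projective lines, so an isomorphism with $X_0$ is the same thing as an isomorphism of dual graphs, specified on half-edges.

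We recall how a pencil $f\colon X\to\PP^1$ is tropicalized; see \cite{ABBR,CMR}. Take the stable model of $\PP^1$ marked by the branch points of $f$, and normalize it in $X$. As $k$ has characteristic zero, the result is a semistable model of $X$, and the map between the two models is an admissible cover. We obtain a map $G\to T$ of dual graphs, with the ramification indices at the nodes as indices and the thicknesses of the nodes as lengths. All components are rational, so $r(u)$ is the total ramification of the component $u$ above the marked points. Stabilization identifies $H$ with $\Gamma$. This defines a tropical morphism $\trop(f)$ on $\Gamma$.

If $f$ has $b$ branch points, then
\begin{equation}\label{eq_edges}
\vert E(T)\vert\leq b-3\leq 2g+2\deg f-5 \ .
\end{equation}
Thus a lift of a full-dimensional $\varphi$ has $3g$ branch points, all of them simple, and $\ch(v)=3-\val(v)$ of them specialize to the component $v$.

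There are finitely many discrete tropical morphisms $\psi$ of genus $g$ and degree at most $d$ whose target has at most $3g-3$ edges. We say that $\Gamma$ is \emph{general} if it is not isometric to $(H,A_\psi z)$ for any $z$ and any such $\psi$ whose matrix has rank less than $3g-3$.

The following lemma is classical; see for instance \cite{LiuOsserman}.

\begin{lemma}\label{lemma_tripod}
Let $1\leq m_0,m_1,m_\infty\leq m$ be integers with sum $2m+1$. There is a unique map $\PP^1_k\to\PP^1_k$ of degree $m$ that fixes $0$, $1$, and $\infty$ with ramification indices $m_0$, $m_1$, and $m_\infty$. It is unramified elsewhere.
\end{lemma}

\begin{proof}
Consider triples of binary forms $F_0,F_1,F_\infty$ of degree $m$ with sum zero, where $F_i$ vanishes to order at least $m_i$ at $i$. We have $m+1$ linear equations in $m+2$ unknowns, so a non-zero triple exists. Any two of the $m_i$ add up to more than $m$. Hence in a non-zero triple no form is zero and no two forms are proportional.

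If the three forms have a greatest common divisor of degree $c$, then $-F_0/F_\infty$ has degree $m-c$ and total ramification at least $2m-2-c$. The Riemann--Hurwitz formula forces $c=0$. It also shows that the orders of vanishing are exactly $m_i$ and that there is no further ramification. Given two independent triples, a combination of them would have $F_0$ vanishing to order greater than $m_0$. So the triple is unique up to scaling, and the map is unique.
\end{proof}

Now fix a full-dimensional $\varphi$ on $\Gamma$, and a map $\lambda\colon\{1,\ldots,3g\}\to V(T)$ that takes each value $v$ exactly $\ch(v)$ times. Let $B_0$ be the stable $3g$-pointed curve of genus zero with dual tree $T$ and markings distributed by $\lambda$. It is unique, because each component has three special points.

\begin{proposition}\label{prop_special}
Consider admissible covers $\pi_0\colon Y_0\to B_0$, simply branched over the marked points, together with an identification of the stabilization of $Y_0$ with $X_0$. Up to isomorphism, exactly one of them has combinatorial type $\varphi$. Its group of automorphisms inducing the identity on $X_0$ has order $\prod_{u\text{ a pass}}m(u)$.
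\end{proposition}

\begin{proof}
For an essential vertex $u$, the component $Y_u\simeq\PP^1$ is a cover of the component of $B_0$ below it, branched at most over its three special points. It is ramified over a marked point only if $r(u)>0$. We claim that this cover is unique when the points belonging to essential edges are labeled, and that it has non-trivial automorphisms only if $u$ is a pass. We go through the types in Proposition \ref{prop_local}.
\begin{itemize}
\item For a pass, the cover is $x\mapsto x^m$. It has $m$ automorphisms.
\item For a fold, it is the double cover branched at the two marked points. Its involution exchanges the two points above the node. So the two labelings are isomorphic, and neither has a non-trivial automorphism.
\item For a kink or a merge, put the nodes of the target at $0$ and $\infty$ and the marked point at $1$. The cover is $x\mapsto cx^a(1-x)^b$ with $a+b=m$, where $b=1$ for a kink. The remaining critical point $a/m$ must map to $1$, which determines $c$. An automorphism fixes $0$, $1$, and $\infty$, so it is trivial.
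\item For a tripod, the claim follows from Lemma \ref{lemma_tripod}.
\end{itemize}

Gluing these components along the essential edges involves no choice. Each remaining point above a node is unramified. Since dangling vertices have $m=1$, the curve attached there is an isomorphic copy of the part of $B_0$ beyond that node. This proves existence and uniqueness.

An automorphism that is the identity on $X_0$ preserves every essential component and node. Conversely, automorphisms of the labeled essential components extend uniquely to the attached copies. This gives the stated order.
\end{proof}

We use two standard facts on deformations.
\begin{enumerate}[(a)]
\item (Harris--Mumford \cite[\S4]{HM}, Mochizuki \cite[\S3]{Mochizuki}.) The stack $\Hbar$ of admissible covers of degree $d$ and genus $g$ with $3g$ ordered simple branch points is a proper Deligne--Mumford stack over $k$. Its complete local ring at $\pi_0$ is
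\begin{equation*}
k[[s_t,y_e]]\big/\big(y_e^{m(e)}-s_{\varphi(e)}\big) \ ,\qquad t\in E(T),\ e\in E(G) \ .
\end{equation*}
Here the $s_t$ are local coordinates on $\Mbar_{0,3g}$ at $B_0$ that cut out the boundary divisors, and $y_e$ is a smoothing parameter of the node $e$ of $Y_0$.
\item (See \cite[\S8]{ACP} and \cite{CMR}.) The complete local ring of $\Mbar_g$ at $X_0$ is $k[[q_h]]$, where $q_h$ is a smoothing parameter of the node $h\in E(H)$. Stabilizing the source gives a map $\Hbar\to\Mbar_g$, under which $q_h$ pulls back to $\varepsilon_h\prod_{e\subset h}y_e$ for a unit $\varepsilon_h$.
\end{enumerate}
Since $R$ is complete, an $R$-point of either stack, with its special fiber identified with $\pi_0$ or $X_0$, is the same as a choice of values in $\frakm$ for these coordinates that satisfies the relations. We write $q_h(X)$ for the coordinates of $\mathcal X$. The valuation of $q_h(X)$ is the length of $h$ in $\Gamma$.

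%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comparing multiplicities}\label{section_proof}

The following form of Hensel's lemma lets us replace the units $\varepsilon_h$ by constants. Products of tuples are taken coordinatewise.

\begin{lemma}\label{lemma_hensel}
Let $\Psi\colon(K^\ast)^n\to(K^\ast)^n$ be the homomorphism given by an integer matrix with non-zero determinant. Let $c\in(K^\ast)^n$ satisfy $\Psi^{-1}(c)\subset\frakm^n$, and let $w$ be an $n$-tuple of series in $k[[x_1,\ldots,x_n]]$ with constant term $1$. Then there is a bijection, preserving leading terms, between $\Psi^{-1}(c)$ and the set of $x\in(\frakm\smallsetminus 0)^n$ with $\Psi(x)w(x)=c$.
\end{lemma}

\begin{proof}
The absolute value of each coordinate is the same for all points of the two sets. Let $\rho<1$ be the largest of these values, and put $U=\{\eta\in(K^\ast)^n:\vert\eta_i-1\vert\leq\rho\text{ for all }i\}$. Since $k$ has characteristic zero, the binomial series defines rational powers on $U$. So $\Psi$ restricts to an isometric automorphism $\Psi_U$ of $U$.

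Every solution $x$ lies in $x_0U$ for exactly one $x_0\in\Psi^{-1}(c)$, namely $x_0=x\cdot\Psi_U^{-1}(w(x))$. Conversely, given $x_0$, the point $x_0\eta$ is a solution if and only if $\eta$ is fixed by the map
\begin{equation*}
U\longrightarrow U \ ,\qquad \eta\longmapsto\Psi_U^{-1}\big(w(x_0\eta)\big)^{-1} \ .
\end{equation*}
This map multiplies distances by at most $\rho$, so it has a unique fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\mathcal P$ be the set of lifts of $\varphi$. For $f\in\mathcal P$ the target of $\trop(f)$ is identified with $T$ in a unique way. Two branch points specialize to each leaf, and at most one to every other vertex. So exactly $2^l$ orderings of the branch points induce $\lambda$.

By (a), a pencil with such an ordering extends uniquely to an admissible cover over $R$. Its source stabilizes to $\mathcal X$. By Proposition \ref{prop_special}, its special fiber admits exactly $\prod_{u\text{ a pass}}m(u)$ identifications with $\pi_0$ that are the identity on $X_0$. These give distinct deformations of $\pi_0$, because a pencil has no non-trivial automorphism that is the identity on $X$.

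By (a) and (b), each of these deformations is a solution in $\frakm$ of the system
\begin{equation}\label{eq_system}
y_e^{m(e)}=s_{\varphi(e)}\quad\big(e\in E(G)\big) \ ,\qquad \varepsilon_h(s,y)\prod_{e\subset h}y_e=q_h(X)\quad\big(h\in E(H)\big) \ .
\end{equation}
Conversely, let $(s,y)$ be a solution in $\frakm$. Its coordinates are non-zero, since every edge of $T$ lies below an essential edge. So it defines a cover with smooth generic fiber. The stabilized source has a unique isomorphism with $\mathcal X$ extending the identity of $X_0$. Moreover, $A_\varphi\nu(s)$ is the vector of edge lengths of $\Gamma$, so $\nu(s)=z$ and the generic fiber is a lift of $\varphi$. Hence \eqref{eq_system} has exactly
\begin{equation}\label{eq_count}
\vert\mathcal P\vert\cdot2^l\cdot\prod_{u\text{ a pass}}m(u)
\end{equation}
solutions.

We now count the solutions directly. Put $c_h=q_h(X)/\varepsilon_h(0)$ and consider the monomial system
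\begin{equation}\label{eq_monomial}
y_e^{m(e)}s_{\varphi(e)}^{-1}=1\quad\big(e\in E(G)\big) \ ,\qquad \prod_{e\subset h}y_e=c_h\quad\big(h\in E(H)\big) \ .
\end{equation}
Its matrix of exponents is square. The Schur complement of the diagonal block with entries $m(e)$ is $A_\varphi$. Thus \eqref{eq_monomial} has $\vert\det A_\varphi\vert\cdot\prod_em(e)$ solutions. They satisfy $\nu(s_t)=z_t>0$ and $\nu(y_e)=z_{\varphi(e)}/m(e)>0$. By Lemma \ref{lemma_hensel}, the system \eqref{eq_system} has the same number of solutions. Comparing with \eqref{eq_count} and using \eqref{eq_indices}, we find
\begin{equation*}
\vert\mathcal P\vert=\frac{\prod_hd_h}{2^l}\,\vert\det A_\varphi\vert=\Mult(\varphi) \ . \qedhere
\end{equation*}
\end{proof}

To tell the lifts apart we use cross-ratios. Let $\tau$ be an edge of $T^\circ$. The component of $B_0$ at either end of $\tau$ has two special points besides the node leading into $\tau$. At most one of them is a marked point, so they can be distinguished without reference to $\lambda$. Fix an order of each of these two pairs.

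For a lift $f$, choose branch points $a,a'$ in the two directions at one end of $\tau$, and $b,b'$ in the two directions at the other end. Let $\sigma_\tau(f)$ be the leading term of
\begin{equation}\label{eq_crossratio}
\frac{(a-a')(b-b')}{(a-b)(a'-b')} \ .
\end{equation}
Replacing one of the four points by another in the same direction multiplies \eqref{eq_crossratio} by a cross-ratio in $1+\frakm$. So $\sigma(f)=(\sigma_\tau(f))_\tau$ depends only on the pencil $f$. The valuation of $\sigma_\tau(f)$ is the length of $\tau$.

\begin{proposition}\label{prop_coset}
The map $f\mapsto\sigma(f)$ is a bijection from the set of lifts of $\varphi$ onto a coset of the subgroup $\Hom(J_\varphi,k^\ast)$ in $\big(K^\ast/(1+\frakm)\big)^{E(T^\circ)}$.
\end{proposition}

\begin{proof}
As a function on $\Mbar_{0,3g}$ near $B_0$, the cross-ratio \eqref{eq_crossratio} is a unit times $s_\tau:=\prod_{t\subset\tau}s_t$. By Lemma \ref{lemma_hensel}, the image of $\sigma$ is therefore a constant multiple of the set of leading terms of $(s_\tau)_\tau$, where $(s,y)$ runs over the solutions of \eqref{eq_monomial}. We claim that the tuples $(s_\tau)_\tau$ arising from these solutions are exactly the solutions of
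\begin{equation}\label{eq_core}
\prod_{\tau\subset\varphi(h)}s_\tau=c_h^{m_h}\qquad(h\text{ rigid}) \ .
\end{equation}

Clearly \eqref{eq_monomial} implies \eqref{eq_core}. For the converse, start with any $s\in(K^\ast)^{E(T)}$ having the prescribed products $s_\tau$. Cut the edges of $H$ at the kinks into segments $I$ of constant index $m_I$, and put $S_I=\prod_{e\subset I}s_{\varphi(e)}$. By choosing the roots $y_e$ suitably, we can make $Y_I=\prod_{e\subset I}y_e$ any $m_I$-th root of $S_I$. We need $\prod_{I\subset h}Y_I=c_h$ for every $h$.
\begin{itemize}
\item If $h$ is rigid, this is possible by \eqref{eq_core}.
\item If $h$ contains a fold, rescaling $s_t$ by $\mu$ on the leaf edge below it multiplies $S_h$ by $\mu^2$. So we can arrange that $S_h=c_h$.
\item If $h$ contains a kink, let $I$ and $I'$ be its segments, of indices $m-1$ and $m$. Rescaling $s$ by $\mu$ and $\mu^{-1}$ on the two edges of $T$ at the kink multiplies $S_I$ by $\mu$ and $S_{I'}$ by $\mu^{-1}$. Take $Y_{I'}=S_IS_{I'}/c_h^{m-1}$, $Y_I=c_h/Y_{I'}$, and $\mu=Y_I^{m-1}/S_I$.
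\end{itemize}
None of these rescalings changes an $s_\tau$ or the product belonging to any other segment. This proves the claim.

The solutions of \eqref{eq_core} form a coset of $\Hom(J_\varphi,k^\ast)$. They differ by roots of unity, so their leading terms are distinct. Thus $\sigma$ maps onto a coset with $\vert J_\varphi\vert$ elements. It is injective by Theorem \ref{thm_main} and Proposition \ref{prop_pathmatrix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_torsor}]
Combine Propositions \ref{prop_pathmatrix}, \ref{prop_coset}, and \ref{prop_groups}. Reordering a pair of directions only changes the sign of $\sigma_\tau$, so the torsor structure does not depend on these choices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_catalan}]
Let $f$ be a pencil of degree at most $d$. By \eqref{eq_edges} and the generality of $\Gamma$, the matrix of $\trop(f)$ has rank $3g-3$. Using \eqref{eq_edges} again, we see that $\deg f=d$ and that $\trop(f)$ is full-dimensional. By Theorem \ref{thm_main}, every curve with skeleton $\Gamma$ thus has exactly $\sum_\varphi\Mult(\varphi)$ pencils of degree $d$, and none of lower degree.

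The value of this sum is Vargas's theorem \cite{Vargas}. It also follows from the correspondence. By Griffiths and Harris \cite{GH}, the curves outside a proper closed subset of $\mathcal M_g$ have exactly $\frac{1}{g/2+1}\binom{g}{g/2}$ pencils of degree $d$. Near $X_0$ this subset lies in the zero locus of a non-zero element of $k[[q_h]]$. Such a series does not vanish at a point with prescribed positive valuations and general leading terms. So some curve with skeleton $\Gamma$ has the stated number of pencils.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_fields}]
Take for $K$ the completed field of Puiseux series over $k$, with $k=\C$ in (iii). There are finitely many pencils of degree $d$, so all of them are algebraic over the ground field. An element $\gamma$ of its absolute Galois group acts trivially on $\Gamma$. It therefore permutes the lifts of $\varphi$, and $\sigma(\gamma f)=\gamma\sigma(f)$. By Proposition \ref{prop_coset}, it fixes $f$ if and only if it fixes $\sigma(f)$.

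A leading term is fixed by the Galois group of $k((\varpi^{1/n}))$ exactly when its valuation lies in $\frac1n\Z$. This field has trivial Brauer group, so an invariant pencil comes from a map to $\PP^1$ defined over it. The valuations of the $\sigma_\tau(f)$ are the edge lengths of the core, which proves (i).

For (ii), use Proposition \ref{prop_groups} to choose $\varphi$ with $J_\varphi\simeq\Z/n\Z$ and all edge indices $1$. There is a rational vector $z^\circ$ with least common denominator $n$ such that $M_\varphi z^\circ$ is integral. Extend it over the leaf edges to a vector $z$ with $A_\varphi z$ integral. Adding suitable large integers to the entries of $z$ makes them positive and makes $\Gamma=(H,A_\varphi z)$ general. The deformation of $X_0$ given by $q_h=\varpi^{(A_\varphi z)_h}$ is a curve over $k((\varpi))$ with skeleton $\Gamma$. By (i), each lift of $\varphi$ has field of definition $k((\varpi^{1/n}))$.

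For (iii), let $\gamma$ be complex conjugation on the coefficients. Its fixed points in the coset of Proposition \ref{prop_coset} form either the empty set or a coset of $\Hom(J_\varphi,\{\pm1\})$, which has order $\vert J_\varphi/2J_\varphi\vert$. If $\Mult(\varphi)$ is odd, this group is trivial, and an involution of a set of odd size has a fixed point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
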